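\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RD}{\mathbf{R}\Delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\rad}{rad}

\title{Cotilting bimodules over artinian rings via character modules}
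\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Azumaya and Morita, a right artinian ring has a Morita duality precisely when it has a finitely generated injective cogenerator. Mantese and Martini proved the cotilting version, where the cogenerator is replaced by a finitely generated product complete cotilting module. We give a short proof of both implications, valid in every finite injective dimension. We also show that the accompanying representability theorem needs one more hypothesis, and we identify it.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{Morita bimodule} is a faithfully balanced bimodule ${}_SU_R$ which is an injective cogenerator over both rings. When one of the rings is artinian, such bimodules are recognised by looking at that side alone.

\begin{thm}[\cite{Azu59,Mor58}]
Let $R$ be a right artinian ring, $U_R$ an injective cogenerator, and $S=\End_R(U)$. Then ${}_SU_R$ is a Morita bimodule if and only if $U_R$ is finitely generated. In that case $S$ is left artinian.
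\end{thm}

Replacing injective cogenerators by $1$-cotilting modules, one obtains the \emph{cotilting bimodules}. The derived Hom functors of such a bimodule induce a duality between the reflexive complexes over $R$ and over $S$, studied in \cite{MT10,MT14}. Accordingly, $R$ is said to \emph{have a cotilting duality} if there is a cotilting bimodule ${}_SU_R$ for some ring $S$. The main theorem of Mantese and Martini \cite[Theorem~3.3 and Corollary~3.4]{MM25} characterises the right artinian rings with this property. Together with \cite[Corollary~2.5 and Proposition~3.2]{MM25}, it is the case $n=1$ of the following statement, which we prove here.

\begin{mainthm}[Propositions~\ref{p:fg} and~\ref{p:pc}, Theorem~\ref{t:main}]
Let $R$ be a right artinian ring, $U_R$ an $n$-cotilting module, and $S=\End_R(U)$. Then ${}_SU_R$ is an $n$-cotilting bimodule if and only if $U_R$ is finitely generated and product complete. In that case $S$ is left coherent and semiprimary, and ${}_SU$ is finitely presented and product complete.
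\end{mainthm}

The ring $S$ need not be left noetherian \cite[Remark~2.2]{MM25}, so the $S$-modules are hard to control. In \cite{MM25} sufficiency is proved by comparing the $S$-modules cogenerated by $U$ with those annihilated by $\Ext^1_S(-,U)$, first for finitely generated modules and then in general. This takes several results on reflexive modules, four lemmas, and the extension of torsion pairs to direct limits. Necessity rests on the linear compactness theory of \cite{MT14}, on the structure of $\Sigma$-pure-injective cotilting modules, and on Hill's lemma.

We use none of these tools. Write $X^+$ for the character module of $X$. For $U_R$ finitely presented, the isomorphism
\[
U\otimes_RX^+\cong\Hom_R(U,X)^+
\]
\emph{interchanges the two resolutions in the definition of a cotilting module}. For $X=U$, it turns an injective resolution of $U_R$ into a resolution of the injective cogenerator $S^+$ by summands of products of ${}_SU$. For $X$ an injective cogenerator, it turns a resolution by summands of products of $U_R$ into an injective resolution which bounds the injective dimension of ${}_SU$ and computes its self-extensions. This proves sufficiency. For $X=U^I$, the same isomorphism gives the necessity of product completeness. Finite generation has a separate short proof, which is the only point in the main theorem where we need the pure-injectivity of cotilting modules.

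Let us say what comes from earlier work. Apart from \cite{MM25}, the closest paper is that of Divaani-Aazar, Mahin Fallah and Tousi \cite{DMT25}. In their Lemma~3.6 and Theorem~3.9(a) they apply $\Hom_R(U,-)$ to the resolution of an injective cogenerator. They obtain balance, self-orthogonality and, for $S$ left noetherian, the finiteness of the injective dimension of ${}_SU$. Our Steps two and three are a dual form of that argument. Their Lemma~3.7(a), again for noetherian rings, is a relative of our Step one. The passage between $X$ and $\Hom_R(U,X)$ in Proposition~\ref{p:pc} is in the spirit of Foxby equivalence \cite{HW07}, and Lemma~\ref{l:key}(i) is an instance of the product completeness of endofinite modules \cite{KS98}. For $n=1$, Proposition~\ref{p:fg} is due to Mantese and Tonolo \cite[Corollary~3.7]{MT14}. Our proof of it borrows the derived double dual from \cite{MT10}, and it follows the principle, going back to Osofsky \cite{Oso66}, that infinite direct sums cannot be reflexive.

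The paper \cite{MM25} also contains a representability theorem \cite[Theorem~4.5]{MM25}, which asserts that certain derived dualities exist only over artinian rings. As stated, it fails for the $p$-adic integers. We give a corrected version in Theorem~\ref{t:rep}.

Section~\ref{S:prel} collects the definitions and the standard facts we need. Section~\ref{S:main} contains the proof of the main theorem. Section~\ref{S:rep}, on which that proof does not depend, deals with representability.

\section{Preliminaries}\label{S:prel}
Rings are associative and unital. For a module $M$, we write $\Add M$ (resp.\ $\Prod M$) for the class of direct summands of direct sums (resp.\ products) of copies of $M$, and $\Cogen M$ for the class of submodules of such products. The module $M$ is \emph{product complete} if $\Add M$ is closed under products. Injective and flat dimension are denoted by $\id$ and $\fd$. Every statement below has a left--right mirror image, which we use freely.

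\subsection{Cotilting bimodules}
Let $n\ge0$. A module $U_R$ is \emph{$n$-cotilting} \cite[Definition~15.1]{GT12} if:
\begin{enumerate}[(C1)]
\item $\id U_R\le n$;
\item $\Ext^i_R(U^I,U)=0$ for all $i>0$ and all sets $I$;
\item there is an exact sequence $0\to U_r\to\cdots\to U_0\to Q\to0$ with all $U_j\in\Prod U$ and $Q$ an injective cogenerator.
\end{enumerate}
A bimodule ${}_SU_R$ is an \emph{$n$-cotilting bimodule} if it is $n$-cotilting on both sides and faithfully balanced, that is, each ring acts as the full endomorphism ring over the other. For any bimodule we put $\Delta_R=\Hom_R(-,U)$ and $\Delta_S=\Hom_S(-,U)$, and we usually drop the subscripts.

\begin{rem}\label{r:shift}
Let $0\to A_r\to\cdots\to A_0\to K_0\to0$ be exact, and let $K_j$ be the image of $A_j\to A_{j-1}$ for $j>0$. Descending induction on $j$ shows the following. If $\id A_j\le n$ for all $j$, then $\id K_j\le n$ for all $j$. If $\Ext^{>0}(X,A_j)=0$ for all $j$, then $\Ext^{>0}(X,K_j)=0$ for all $j$, and the sequence stays exact under $\Hom(X,-)$.

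In particular, \emph{one may take $r=n$ in} (C3). Indeed, if $r>n$, then the above applies with $A_j=U_j$ and any $X\in\Prod U$, so dimension shifting gives
\[
\Ext^1_R(K_n,K_{n+1})\cong\Ext^{n+1}_R(Q,K_{n+1})=0 .
\]
Thus $K_n$ is a summand of $U_n$, and we may cut the sequence there.
\end{rem}

\begin{rem}\label{r:pi}
Every $n$-cotilting module is pure-injective. This is due to Bazzoni \cite{Baz03} for $n=1$ and to \v{S}\v{t}ov\'\i\v{c}ek \cite{Sto06} in general.
\end{rem}

\subsection{Character modules and finiteness conditions}
The functor $(-)^+=\Hom_\Z(-,\Q/\Z)$ interchanges left and right modules, and it preserves and reflects exactness.

\begin{rem}\label{r:facts}
We shall use the following textbook facts; see \cite[\S3.2]{EJ00} for (a)--(c) and \cite[\S\S28--29]{AF92} for (d).
\begin{enumerate}[(a)]
\item For modules $F_S$ and ${}_SN$ one has $\Ext^i_S(N,F^+)\cong\Tor_i^S(F,N)^+$. Hence $\id F^+=\fd F$, and $(S_S)^+$ is an injective cogenerator. Over a right noetherian ring, the character module of an injective right module is flat.
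\item A module $M_R$ is finitely presented if and only if $M\otimes_RR^I\to M^I$ is bijective for all sets $I$. In that case, for every $X_R$ the natural map
\[
\theta\colon M\otimes_RX^+\longrightarrow\Hom_R(M,X)^+,\qquad \theta(m\otimes\varphi)(f)=\varphi(f(m)),
\]
is bijective.
\item A ring $R$ is right coherent if and only if all the left modules $R^I$ are flat.
\item Right artinian rings and endomorphism rings of modules of finite length are semiprimary. Over a semiprimary ring $\Lambda$, on either side, flat modules are projective and every module has a minimal projective resolution.
\end{enumerate}
Note a consequence of (d): if $\Lambda$ is semiprimary and $\Lambda^I$ is flat, then $\Lambda^{(I)}$ is a direct summand of $\Lambda^I$. Indeed, it is a pure submodule, so the quotient is flat and hence projective.
\end{rem}

\section{The case of a right artinian ring}\label{S:main}
Throughout this section $R$ is right artinian. A bimodule ${}_SU_R$ gives natural maps
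\begin{align*}
\varepsilon_X&\colon\Hom_R(U,X)\otimes_SU\longrightarrow X, & f\otimes u&\longmapsto f(u),\\
\eta_N&\colon N\longrightarrow\Hom_S(U,U\otimes_RN), & x&\longmapsto(u\mapsto u\otimes x),
\end{align*}
for modules $X_R$ and ${}_RN$. The next lemma serves both implications of the main theorem.

\begin{lem}\label{l:key}
Let ${}_SU_R$ be a bimodule with $U_R$ finitely generated.
\begin{enumerate}[(i)]
\item Every projective left $R$-module $P$ lies in $\Prod{}_RR$, and $U\otimes_RP$ lies in $\Add{}_SU=\Prod{}_SU$.
\item For every $X_R$, the left $S$-modules $U\otimes_RX^+$ and $\Hom_R(U,X)^+$ are naturally isomorphic. Moreover, $\varepsilon_X$ is bijective if and only if $\eta_{X^+}$ is.
\item If $\id X_R\le n$ and $\Ext^{>0}_R(U,X)=0$, then there is a projective resolution $0\to P_n\to\cdots\to P_0\to X^+\to0$ which stays exact under $U\otimes_R-$.
\end{enumerate}
\end{lem}
\begin{proof}
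The ring $R$ is right noetherian and semiprimary, and $U_R$ is finitely presented, so Remark~\ref{r:facts} applies.

(i) The left module $R^I$ is projective and has $R^{(I)}$ as a summand. Tensoring with $U$, we see that $U^I\cong U\otimes_RR^I$ lies in $\Add{}_SU$ and has $U^{(I)}$ as a summand. All the claims follow.

(ii) The isomorphism is $\theta$, which is $S$-linear by naturality. The composite
\[
X^+\xrightarrow{\ \eta_{X^+}\ }\Hom_S(U,U\otimes_RX^+)\cong\Hom_S(U,\Hom_R(U,X)^+)\cong(\Hom_R(U,X)\otimes_SU)^+
\]
sends $\varphi$ to $f\otimes u\mapsto\varphi(f(u))$, so it equals $\varepsilon_X^+$.

(iii) An injective resolution $0\to X\to E^0\to\cdots\to E^n\to0$ stays exact under $\Hom_R(U,-)$. The modules $P_j=(E^j)^+$ are flat, hence projective. Apply $(-)^+$ to both exact sequences and use (ii).
\end{proof}

We begin with necessity. The two propositions below are not used in the proof of Theorem~\ref{t:main}.

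\begin{prop}\label{p:fg}
If ${}_SU_R$ is an $n$-cotilting bimodule, then $U_R$ is finitely generated.
\end{prop}
\begin{proof}
Let $D$ be the $0$th left derived functor of $\Delta^2=\Delta_S\Delta_R$. It is right exact and agrees with $\Delta^2$ on projectives. The evaluation maps $M\to\Delta^2M$ induce natural maps $\delta_M\colon M\to DM$. By balance $\delta_R$ is bijective, hence so is $\delta_M$ for every finitely presented $M$.

The map $\delta_U$ is bijective too. Indeed, a projective resolution $P_\bullet\to U_R$ gives an exact sequence $0\to S\to\Delta P_0\to\Delta P_1\to\cdots$ with $\Delta P_j\in\Prod{}_SU$. Its cocycle modules $Z^j$ satisfy $\Ext^i_S(Z^j,U)\cong\Ext_S^{i+n}(Z^{j+n},U)=0$ for $i>0$. So it stays exact under $\Delta_S$, and $\delta_U$ is identified with the isomorphism $U\to\Delta^2U=\Delta_S(S)$.

Suppose that $U_R$ is not finitely generated. As $\rad R$ is nilpotent, the semisimple module $U/U\rad R$ has infinite length. There are only finitely many simple modules, so we find an epimorphism $U\to V^{(\N)}$ with $V$ simple. By right exactness, $\delta_{V^{(\N)}}$ is surjective.

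For any $M_R$, the projections of $M^{(\N)}$ induce a natural map $\pi_M\colon D(M^{(\N)})\to(DM)^\N$. For $M=R$ it is the restriction map
\[
\Hom_S(U^\N,U)\longrightarrow\Hom_S(U^{(\N)},U),
\]
which is surjective because ${}_SU$ is pure-injective. Since $V$ is a quotient of $R$, the map $\pi_V$ is surjective as well. Hence so is $\pi_V\circ\delta_{V^{(\N)}}$. But after identifying $DV$ with $V$, this composite is the inclusion $V^{(\N)}\to V^\N$, a contradiction.
\end{proof}

\begin{prop}\label{p:pc}
If ${}_SU_R$ is an $n$-cotilting bimodule, then $U_R$ is product complete.
\end{prop}
\begin{proof}
By Proposition~\ref{p:fg}, Lemma~\ref{l:key} applies and $S$ is semiprimary. Put $X=U^I$ and $F=\Hom_R(U,X)=S^I$. The lemma gives a projective resolution $P_\bullet\to X^+$ and an exact sequence
\[
0\longrightarrow U\otimes_RP_n\longrightarrow\cdots\longrightarrow U\otimes_RP_0\longrightarrow U\otimes_RX^+\cong F^+\longrightarrow0
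\]
with $U\otimes_RP_j\in\Prod{}_SU$. By Remark~\ref{r:shift}, we have $\id F^+\le n$ and $\Ext^{>0}_S(U,F^+)=0$, and the sequence stays exact under $\Hom_S(U,-)$. By balance $\eta$ is bijective on every product of copies of ${}_RR$, hence on each $P_j$, and therefore on $X^+$. Remark~\ref{r:facts}(a) and Lemma~\ref{l:key}(ii) translate these facts into
\[
\fd F_S\le n,\qquad \Tor^S_{>0}(F,U)=0,\qquad F\otimes_SU\cong X .
\]

So $F$ has a finite minimal projective resolution $0\to L_m\to\cdots\to L_0\to F\to0$, and $L_\bullet\otimes_SU$ is a resolution of $X$ by modules in $\Add U_R$. This resolution computes $\Ext_R^*(X,U)$, and $\Hom_R(L_j\otimes_SU,U)\cong\Hom_S(L_j,S)$. If $m>0$, then $\Ext_R^m(X,U)=0$ says that every map $L_m\to S$ extends to $L_{m-1}$. By minimality, every such map lands in $\rad S$. The dual basis lemma then gives $L_m=L_m\rad S$, so $L_m=0$.

Thus $S^I$ is projective, and $U^I\cong S^I\otimes_SU$ lies in $\Add U_R$. Moreover, $S^{(I)}$ is a summand of $S^I$ by Remark~\ref{r:facts}, so $U^{(I)}\in\Prod U_R$. Hence $\Add U_R=\Prod U_R$, and this class is closed under products.
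\end{proof}

The two finiteness conditions just found are also sufficient.

\begin{thm}\label{t:main}
Let $U_R$ be a finitely generated product complete $n$-cotilting module over the right artinian ring $R$, and put $S=\End_R(U)$. Then ${}_SU_R$ is an $n$-cotilting bimodule. Moreover, $S$ is left coherent and semiprimary, and ${}_SU$ is finitely presented and product complete.
\end{thm}

Taking $n=1$ in the last three results, we recover the criterion of \cite{MM25}.

\begin{cor}
For a right artinian ring, the existence of a cotilting duality is equivalent to the existence of a finitely generated product complete $1$-cotilting right module.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $U_R$ is finitely generated, $\Hom_R(U,-)$ commutes with direct sums. As $\Prod U_R\subseteq\Add U_R$, it follows that
\begin{equation}\label{e:add}
\Hom_R(U,X)_S\text{ is projective and }\varepsilon_X\text{ is bijective, for all }X\in\Prod U_R .
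\end{equation}
For $X=U^I$ this says that $S^I$ is a projective right module and that $S^I\otimes_SU\to U^I$ is bijective. So $S$ is left coherent and ${}_SU$ is finitely presented. The ring $S$ is semiprimary because $U_R$ has finite length, and ${}_SU$ is product complete by Lemma~\ref{l:key}(i).

\smallskip\noindent\emph{Step one: ${}_SU$ satisfies \textup{(C3)}.}
Lemma~\ref{l:key} with $X=U$ gives an exact sequence
\[
0\longrightarrow U\otimes_RP_n\longrightarrow\cdots\longrightarrow U\otimes_RP_0\longrightarrow\Hom_R(U,U)^+=(S_S)^+\longrightarrow0
\]
with $U\otimes_RP_j\in\Prod{}_SU$. Its last term is an injective cogenerator.

\smallskip\noindent\emph{Step two: ${}_SU$ satisfies \textup{(C1)} and \textup{(C2)}.}
Take $0\to U_n\to\cdots\to U_0\to Q\to0$ as in (C3) for $U_R$, and put $H=\Hom_R(U,Q)$. By Remark~\ref{r:shift} and \eqref{e:add}, the complex $\Hom_R(U,U_\bullet)$ is a projective resolution of $H_S$, and $-\otimes_SU$ takes it back to $U_\bullet$. Hence $\fd H\le n$, $\Tor^S_{>0}(H,U)=0$, and $\varepsilon_Q$ is bijective. Since $H^+\cong U\otimes_RQ^+$, we obtain
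\begin{equation}\label{e:dual}
\id{}_S(U\otimes_RQ^+)\le n,\qquad\Ext^{>0}_S(U,U\otimes_RQ^+)=0 .
\end{equation}

The left $R$-module $Q^+$ is flat, hence projective. If $\tau$ is its trace ideal, then
\[
\Hom_R(R/\tau,Q)^+\cong(R/\tau)\otimes_RQ^+\cong Q^+/\tau Q^+=0,
\]
so $\tau=R$ because $Q$ is a cogenerator. Thus ${}_RR$ is a summand of a finite direct sum of copies of $Q^+$. Now \eqref{e:dual} yields $\id{}_SU\le n$ and $\Ext_S^{>0}(U,U)=0$. As $U^I\in\Add{}_SU$, also $\Ext^{>0}_S(U^I,U)=0$.

\smallskip\noindent\emph{Step three: ${}_SU_R$ is faithfully balanced.}
We saw that $\varepsilon_Q$ is bijective, so $\eta_{Q^+}$ is bijective by Lemma~\ref{l:key}(ii). Passing to finite sums and summands once more, $\eta_R\colon R\to\Hom_S(U,U)$ is bijective. On the other side, $S=\End_R(U)$ by definition.
\end{proof}

\section{Derived dualities and artinian rings}\label{S:rep}
The representability theorem \cite[Theorem~4.5]{MM25} concerns a pair of contravariant functors between left $S$-modules and right $R$-modules, adjoint on the right. Any such pair has the form $(\Delta_S,\Delta_R)$ for a bimodule ${}_SU_R$. Put $\Gamma=\Ext^1(-,U)$. The hypotheses of that theorem then read as follows, on both sides:
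\begin{enumerate}[(H1)]
\item $\RD$ preserves bounded complexes with finitely generated cohomology, and the evaluation $M\to\RD\,\RD M$ is an isomorphism for these complexes;
\item $\id U\le1$, and $\Gamma(U^I)=0$ for all sets $I$.
\end{enumerate}
Its conclusion is that $U$ is a cotilting bimodule, finitely generated on both sides, and that $R$ is right artinian and $S$ is left artinian.

\begin{rem}
The hypotheses do not imply this conclusion. Take $R=S=U=\Z_p$, the $p$-adic integers. Condition (H1) holds because every bounded complex with finitely generated cohomology is perfect, and clearly $\id U\le1$. As $U\cong\Z(p^\infty)^+$, Remark~\ref{r:facts}(a) shows that $\Gamma$ vanishes on flat modules, in particular on $U^I$. So (H2) holds, but $\Z_p$ is not artinian. Notice that $\Delta(\Q_p)=0=\Gamma(\Q_p)$.
\end{rem}

Modules like $\Q_p$ turn out to be the only obstruction. We use two more standard facts \cite[Chapters~6 and~15]{GT12}. First, a module $U$ satisfying (H2) is $1$-cotilting if and only if no nonzero module is annihilated by both $\Delta$ and $\Gamma$; in that case $\Gamma$ vanishes exactly on $\Cogen U$. Second, if $U$ is pure-injective, then $\Gamma$ takes direct limits to inverse limits.

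\begin{thm}\label{t:rep}
Let $R$ and $S$ be arbitrary rings, and let ${}_SU_R$ satisfy \textup{(H1)} and \textup{(H2)}. Then $U$ is faithfully balanced and finitely generated on both sides, and the following are equivalent:
\begin{enumerate}[(a)]
\item over both rings, $\Delta M=0=\Gamma M$ implies $M=0$;
\item ${}_SU_R$ is a $1$-cotilting bimodule;
\item $R$ is right artinian and $S$ is left artinian.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim is (H1) for the modules $R_R$ and ${}_SS$. Let $C$ be a right ideal of $R$. Then $\Gamma C=0$, and the exact sequence $U\to\Delta C\to\Gamma(R/C)\to0$ shows that $\Delta C$ is finitely generated. Since $\Delta C\in\Cogen{}_SU$, condition (H2) gives $\Gamma\Delta C=0$. The evaluation is an isomorphism at $R$ and at $R/C$, hence at $C$. So $C\cong\Delta^2C$, which is finitely generated by (H1). Thus $R$ is right noetherian and, symmetrically, $S$ is left noetherian.

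(a)$\Leftrightarrow$(b) This is the first fact recalled above.

(c)$\Rightarrow$(b) Only (C3) is missing. Step one in the proof of Theorem~\ref{t:main} uses neither product completeness nor (C3) for $U_R$, so it applies on both sides.

(b)$\Rightarrow$(c) Let $C_1\supseteq C_2\supseteq\cdots$ be right ideals with intersection $C$, and put $Y=\varinjlim\Delta C_i$. Then $\Delta Y\cong\varprojlim\Delta^2C_i\cong C$. By Remark~\ref{r:pi} and the second fact above, $\Gamma Y=0$. So $Y\in\Cogen{}_SU$ embeds in $\Delta^2Y\cong\Delta C$, and $Y$ is finitely generated. Choose $m$ such that $\Delta C_m\to Y$ is surjective. Its kernel is finitely generated, so it maps to zero in $\Delta C_i$ for some $i\ge m$. Thus $\Delta C_m\to\Delta C_i$ factors through $\Delta C_m\to Y$. Applying $\Delta$, the inclusion $C_i\subseteq C_m$ factors through the inclusion $C\subseteq C_m$. Hence $C_i=C$, and $R$ is right artinian. By symmetry, $S$ is left artinian.
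\end{proof}

\end{document}
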